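# On the Limits of Gaussian Optimality in MIMO Broadcast Channels with a Common Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian inputs achieve the capacity region of the two-receiver MIMO broadcast channel (BC) with common and private messages. This paper shows that no result of this form holds for a general number of receivers, even with a single private message. With four receivers, no closed-form expression approximates the capacity region to within $o(\log P)$, where $P$ is the transmit power. With seven receivers and channel gains in $\{0,\pm1\}$, it is undecidable whether a given pair of degrees of freedom is achievable. Both results come from identifying the slope of the degrees-of-freedom region with the best constant in an entropy inequality for linear maps. For a four-receiver channel, this constant is the sum-difference exponent of the arithmetic Kakeya problem.

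## I. Introduction

A recurring theme in multiuser information theory is that Gaussian inputs are optimal for Gaussian channels, so that capacity regions are given by log-determinant formulas. For the MIMO BC
$$
\mathbf Y_k=\mathbf H_k\mathbf X+\mathbf N_k,\qquad k=1,\dots,K, \tag{1}
$$
with standard Gaussian noise vectors $\mathbf N_k$, this was established for private messages in [1] and for a class of degraded compound channels in [2]. The I-MMSE relationship [3] gives a second route to such converses, through the single crossing property of the minimum mean-square error (MMSE). That property was proved for scalar channels in [4] and extended to parallel degraded MIMO channels by Bustin, Payaró, Palomar and Shamai [5].

The next step is to add a message intended for all receivers. For $K=2$ this problem was studied in [6], its degrees of freedom (DoF) were found in [7], and Geng and Nair [8] proved that Gaussian inputs achieve the capacity region. For more receivers, plain superposition coding can be suboptimal [9], and the capacity region has remained unknown.

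Motivated by this gap, we consider the simplest case, in which all receivers decode a common message and only receiver 1 has a private message. Its capacity region is a slice of the region with private messages for everyone, so negative results carry over. Two questions arise. Is the region given by some closed-form expression, however elaborate? If not, can an algorithm at least decide which DoF are achievable?

We answer both in the negative, the first for $K\ge4$ (Corollary 2) and the second for $K\ge7$ (Theorem 3). The case $K=3$ is not settled here. We also do not claim that the capacity at a fixed power is impossible to approximate numerically.

Several ideas come from earlier work.

- Non-Gaussian alignment is known to help in compound BCs where different groups request different messages [10], [11].
- The sensitivity of DoF to rational gains, and its link to sumsets, was found for interference channels in [12]–[14].
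- Viewing the private signal as a disturbance at the other receivers follows [15].
- Kühne and Yashfe [16] encoded the word problem of a solvable group in approximate subspace arrangements, and Yashfe [17] extended this to limits of entropy functions. We use their strategy with a different proof, based on sumset entropy.
- Packing many constraints into a fixed number of subspaces goes back to Gelfand and Ponomarev [18].

Wydaeghe [19] recently showed that Gaussian relay networks and many-user interference channels can have noncomputable capacities. Those channels have many transmitters, while (1) has one.

Section II gives the definitions and Section III collects the tools. Section IV contains the main construction, an undecidable entropy inequality. Section V connects such inequalities to the mutual informations of (1), and Section VI applies them to the BC.

## II. Definitions

The channel (1) is real. A deterministic encoder maps independent uniform messages $(W_0,W_1)$ to a codeword with $\mathbb E\|\mathbf X^n\|^2\le nP$. Every receiver decodes $W_0$, and receiver 1 also decodes $W_1$. The capacity region is $\mathcal C(\mathbf H,P)$, where $\mathbf H=(\mathbf H_1,\dots,\mathbf H_K)$.

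The DoF region $\mathcal D(\mathbf H)$ is the set of $(d_0,d_1)\ge0$ such that, for every $\epsilon>0$ and all large $P$, some $(R_0,R_1)\in\mathcal C(\mathbf H,P)$ has $R_i\ge\frac12(d_i-\epsilon)\log P$. This set is closed.

Let $r_k=\operatorname{rank}\mathbf H_k$. All channels in this paper satisfy
$$
r_1>r_2=\dots=r_K=:r, \tag{2}
$$
so the common message alone has $r$ DoF. The slope of the region at the corner $(r,0)$ is
$$
\sigma(\mathbf H)=\sup\Big\{\frac{d_1}{r-d_0}:\ (d_0,d_1)\in\mathcal D(\mathbf H),\ d_0<r\Big\}.
$$

For rational matrices we define a purely combinatorial counterpart. Let $s(\mathbf H)$ be the least constant $s$ such that
$$
H(\mathbf H_1\mathbf X)\le s\max_{k\ge2}H(\mathbf H_k\mathbf X) \tag{3}
$$
for every finitely supported integer random vector $\mathbf X$. Here $H(\cdot)$ is Shannon entropy. Throughout Sections III and IV, random variables are finitely supported integer vectors.

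## III. Preliminaries

We first show that (3) extends to blocks and to conditional entropies. Let $\mathcal E(\mathbf H)$ be the closure of the set of vectors $\tau\,(H(\mathbf H_k\mathbf X))_{k=1}^K$ with $\tau\ge0$.

**Lemma 1.** The cone $\mathcal E(\mathbf H)$ is convex. It contains $\big(H(\mathbf H_k\mathbf X_1,\dots,\mathbf H_k\mathbf X_n\mid W)\big)_k$ for all jointly distributed $\mathbf X_1,\dots,\mathbf X_n,W$. Each of its points satisfies $e_1\le s(\mathbf H)\max_{k\ge2}e_k$.

*Proof.* For a large integer $Q$, the vector $\mathbf H_k\sum_jQ^j\mathbf X_j$ and the tuple $(\mathbf H_k\mathbf X_j)_j$ determine each other. This gives the claim for constant $W$. Taking the $\mathbf X_j$ independent shows that the cone is closed under addition. Conditional entropies are averages of unconditional ones, and (3) passes to multiples and limits. ∎

The Ruzsa distance between the laws of $A$ and $B$ is
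$$
\operatorname{dist}(A,B)=H(\tilde A-\tilde B)-\tfrac12H(A)-\tfrac12H(B),
$$
where $\tilde A,\tilde B$ are independent copies of $A,B$. Note that $\operatorname{dist}(A,A)$ is usually positive. We write $A|z$ for $A$ conditioned on $Z=z$.

**Lemma 2** ([20], [21]).

(a) The distance is nonnegative and symmetric, and it satisfies the triangle inequality.

(b) $\operatorname{dist}(\mathbf LA,\mathbf LB)\le\operatorname{dist}(A,B)$ for every integer matrix $\mathbf L$.

(c) If $C$ is independent of $A$ and of $B$, then $|H(A+C)-H(B+C)|\le2\operatorname{dist}(A,B)$.

(d) $\mathbb E_z\operatorname{dist}(A,A|z)\le\operatorname{dist}(A,A)+\frac12I(A;Z)$.

(e) For jointly distributed $A,B$ and $Z=A+B$,
$$
\mathbb E_z\operatorname{dist}(A|z,B|z)\le3I(A;B)+2H(Z)-H(A)-H(B).
$$

Part (c) follows from Ruzsa's inequality $H(A+C)+H(B)\le H(A-B)+H(B+C)$ for independent variables. Part (e) is the entropic Balog–Szemerédi–Gowers lemma [21, Lemma A.2].

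We will work with sequences of random variables, measuring entropies, informations and distances in a unit that varies along the sequence. Then $a\approx b$ means $a-b\to0$, and $a\lesssim b$ means $\limsup(a-b)\le0$.

**Corollary 1.** Suppose that $\operatorname{dist}(A,A)\approx\operatorname{dist}(B,B)\approx I(A;B)\approx0$ and $H(A+B)\approx H(A)\approx H(B)$. Then $\operatorname{dist}(A,B)\approx0$.

*Proof.* Let $Z=A+B$. Then $I(A;Z)=H(Z)-H(B|A)\approx0$, and similarly $I(B;Z)\approx0$. Average the bound
$$
\operatorname{dist}(A,B)\le\operatorname{dist}(A,A|z)+\operatorname{dist}(A|z,B|z)+\operatorname{dist}(B|z,B)
$$
over $z$, and apply parts (d) and (e). ∎

Our source of undecidability is the following result.

**Lemma 3** ([22]; see also [16, Sec. 2]). There is a finitely presented, torsion-free, solvable group $\mathcal G$ whose word problem is undecidable.

## IV. An Undecidable Entropy Inequality

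Fix a word in the generators of $\mathcal G$. We rewrite the presentation using a finite alphabet $\mathcal S$, with distinct letters $e$ (the identity) and $w$ (the given word), and relations
$$
a_ib_i=c_i,\qquad i=1,\dots,\rho,\qquad a_i,b_i,c_i\in\mathcal S .
$$
To do so, introduce letters for the generators, their inverses, and all prefixes of the relators and of the given word. The relations state the identity and inverse laws, build each prefix from the previous one, and equate each relator with $e$. They present $\mathcal G$ as a semigroup. Hence $w=e$ in $\mathcal G$ if and only if finitely many substitutions $a_ib_i\leftrightarrow c_i$ turn the one-letter word $w$ into $e$.

Consider a vector $\eta=(\xi,\zeta)$ of dimension $D=1+2\rho+|\mathcal S|\ge5$, with coordinates
$$
\xi=\big(x,(p_i,q_i)_{i\le\rho}\big),\qquad\zeta=\big(y,(u_a)_{a\in\mathcal S\setminus\{e\}}\big).
$$
Put $u_e=y$ and $\Gamma_a=(y,u_a)$. We think of $\Gamma_a$ as the graph of the action of $a$, and of $(x,p_i,q_i)$ as a witness for relation $i$.

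We group certain linear maps of $\eta$ into *bundles*. One bundle is $\{\xi,\zeta\}$. For each $i$ there are three further bundles $\{A,B,A+B\}$, in which $(A,B)$ is one of
$$
\big((x,p_i),\Gamma_{a_i}\big),\qquad\big((p_i,q_i),\Gamma_{b_i}\big),\qquad\big((x,q_i),\Gamma_{c_i}\big). \tag{4}
$$
List the members of all bundles as $\mathbf L_1\eta,\dots,\mathbf L_m\eta$, where $m=2+9\rho$. Let $\mathbf M_1\eta,\dots,\mathbf M_m\eta$ list, with repetitions, all the pairs
$$
(x,y),\qquad(x,u_w-y),\qquad(p_i,y)\quad(i\le\rho).
$$
Observe that any two members of one bundle together determine some $\mathbf M_j\eta$. Define
$$
\delta(\eta)=\operatorname{dist}(\eta,\eta)+\sum_jH(\eta\mid\mathbf M_j\eta)+\sum_{j,j'}I(\mathbf L_j\eta;\mathbf L_{j'}\eta),
$$
where the last sum is over pairs of distinct members of a common bundle.

**Lemma 4.** If $w=e$ in $\mathcal G$, there is $c>0$ such that $\delta(\eta)\ge cH(\eta)$ for every random vector $\eta$.

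*Proof.* Otherwise there is a sequence with $\delta(\eta)\approx0$ in the unit where $H(\eta)=2$.

Then $H(\mathbf M_j\eta)\approx2$ for all $j$, and the entropies of any two members of a bundle add up to $\approx2$. So each member of a three-element bundle has entropy $\approx1$. Since $\xi$ determines $A$ and $\zeta$ determines $B$, we also get $H(\xi)\approx H(\zeta)\approx1$. The list of the $\mathbf M_j$ now gives
$$
H(p_i)\approx1,\qquad H(u_w-y)\approx1. \tag{5}
$$
By Lemma 2(b), every linear image of $\eta$ has distance $\approx0$ from itself. Corollary 1 then shows that $\operatorname{dist}(A,B)\approx0$ for each pair in (4).

For a word $t_1\cdots t_n$ over $\mathcal S$, take independent copies $(y_j,v_j)$ of $\Gamma_{t_j}$. Put $y_{n+1}=y_1$ and
$$
\Delta(t_1\cdots t_n)=H(v_1-y_2,\ v_2-y_3,\ \dots,\ v_n-y_{n+1})-(n-1).
$$
Thus $\Delta(e)=0$, while $\Delta(w)\approx1$ by (5). We obtain a contradiction by showing that a substitution $a_ib_i\leftrightarrow c_i$ changes $\Delta$ by $\approx0$. This suffices because the chain of substitutions from $w$ to $e$ does not depend on the sequence.

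The vector in the definition of $\Delta$ is a sum of linear images of independent pairs. By Lemma 2(b) and (c), we may replace any of these pairs by one at distance $\approx0$.

Let $\xi$ and $\tilde\xi$ be independent copies, independent of the remaining pairs, and drop the index $i$. In the longer word, replace $\Gamma_a$ by $(x,p)$ and $\Gamma_b$ by $(\tilde p,\tilde q)$. The vector becomes
$$
\big(p-\tilde p,\ V(x,\tilde q)\big),
$$
where $V$ collects the other differences and depends linearly on its arguments and on the remaining pairs. In the shorter word, replace $\Gamma_c$ by $(x,q)$. The vector becomes $V(x,q)$.

We have $H(\xi-\tilde\xi)\approx1$ and $H(p-\tilde p)\ge H(p)\approx1$. Therefore $H(p-\tilde p)\approx1$ and $H(q-\tilde q\mid p-\tilde p)\approx0$. It follows that
$$
H\big(p-\tilde p,\ V(x,\tilde q)\big)\approx H\big(p-\tilde p,\ V(x,q)\big).
$$
Given $\xi$ and the remaining pairs, $p-\tilde p$ still has entropy $H(\tilde p)\approx1$. So the right side is $\approx1+H(V(x,q))$. The two words differ in length by one, which proves the claim. ∎

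Next we pack all these conditions into seven maps. Let $\ell=m(D-2)$ and $r=3\ell+2m$. The input is $\mathbf X=(\mathbf U,\mathbf U',\mathbf E)$, where
$$
\mathbf U=(\eta_1,\dots,\eta_m),\qquad\mathbf U'=(\eta_1',\dots,\eta_m'),\qquad\mathbf E=(E_2,E_3,E_4).
$$
Each $\eta_j$ and $\eta'_j$ has dimension $D$, and each $E_j$ has dimension $\ell$.

Let $\mathbf L$ and $\mathbf M$ be block diagonal with blocks $\mathbf L_j$ and $\mathbf M_j$. Let $\boldsymbol\Pi$ shift the $m$ blocks cyclically, and let $\mathbf J$ keep the first block and set the others to zero. Define $\mathbf V_k=\mathbf H_k\mathbf X$ by
$$
\begin{aligned}
\mathbf V_1&=(\mathbf M\mathbf U,\ \mathbf M\mathbf U',\ \mathbf E),\\
\mathbf V_2&=(\mathbf U,\ E_3,E_4), &\mathbf V_5&=(\mathbf U+\boldsymbol\Pi\mathbf U',\ E_2,E_3),\\
\mathbf V_3&=(\mathbf U',\ E_2,E_4), &\mathbf V_6&=(\mathbf U+\mathbf J\mathbf U',\ E_2,E_3),\\
\mathbf V_4&=(\mathbf U+\mathbf U',\ E_2,E_3),\qquad &\mathbf V_7&=(\mathbf L\mathbf U,\ \mathbf L\mathbf U',\ E^*).
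\end{aligned} \tag{6}
$$
Here $E^*$ consists of the first $r-2\operatorname{rank}\mathbf L$ coordinates of $\mathbf E$. This number lies in $[0,3\ell]$, because $m\le\operatorname{rank}\mathbf L\le mD$ and $D\ge5$.

The matrices have entries in $\{0,\pm1\}$ and are computable from the given word. They satisfy (2), with $r_1=3\ell+4m$. We can now state the main technical result.

**Theorem 1.** The matrices (6) satisfy $s(\mathbf H)\le2$. Moreover:

(i) If $w=e$ in $\mathcal G$, then $s(\mathbf H)<2$.

(ii) If $w\ne e$, then for every $\epsilon>0$ there are an integer $N$ and a linear map from a vector $\mathbf g$ to $N$ consecutive inputs with the following property. As functions of $\mathbf g$, the $N$ values of $\mathbf V_1$ have rank between $(4m-\epsilon)N$ and $4mN$, and those of each other $\mathbf V_k$ have rank at most $(2m+\epsilon)N$.

*Proof.* Han's inequality gives $H(E_3,E_4)+H(E_2,E_4)+H(E_2,E_3)\ge2H(\mathbf E)$. Also, any two of $\mathbf U,\mathbf U',\mathbf U+\mathbf U'$ determine $(\mathbf U,\mathbf U')$. Hence
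$$
\sum_{k=2}^4H(\mathbf V_k)\ge2H(\mathbf E)+\tfrac32H(\mathbf U,\mathbf U'\mid\mathbf E)\ge\tfrac32H(\mathbf V_1)+\tfrac12H(\mathbf E), \tag{7}
$$
which gives $s(\mathbf H)\le2$.

(i) Suppose that $w=e$ and $s(\mathbf H)=2$. Choose a sequence and a unit with $H(\mathbf V_1)\approx4m$ and $H(\mathbf V_k)\le2m$ for $k\ge2$. By (7), $H(\mathbf E)\approx0$. Comparing $\mathbf V_1$ with $\mathbf V_2$ and $\mathbf V_3$ yields
$$
H(\mathbf U)\approx H(\mathbf U')\approx H(\mathbf M\mathbf U)\approx2m,\qquad I(\mathbf U;\mathbf U')\approx0. \tag{8}
$$

*Step 1: the blocks have the same entropy profile.* Let $\mathbf T$ be $\mathbf I$ or $\boldsymbol\Pi$. Then
$$
I(\mathbf U';\mathbf U+\mathbf T\mathbf U')=H(\mathbf U+\mathbf T\mathbf U')-H(\mathbf U|\mathbf U')\approx0 .
$$
For any fixed integer matrix $\mathbf F$, data processing gives $I(\mathbf F\mathbf T\mathbf U';\mathbf F\mathbf U+\mathbf F\mathbf T\mathbf U')\approx0$. Together with (8), this shows that
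$$
H(\mathbf F\mathbf U)\approx H(\mathbf F\mathbf U+\mathbf F\mathbf T\mathbf U')\ge H(\mathbf F\mathbf T\mathbf U'\mid\mathbf U)\approx H(\mathbf F\mathbf T\mathbf U'). \tag{9}
$$
For $\mathbf T=\mathbf I$ the roles of $\mathbf U$ and $\mathbf U'$ can be exchanged, so $H(\mathbf F\mathbf U')\approx H(\mathbf F\mathbf U)$ for every $\mathbf F$. For $\mathbf T=\boldsymbol\Pi$ we then get $H(\mathbf F\boldsymbol\Pi\mathbf U)\lesssim H(\mathbf F\mathbf U)$. Since $\boldsymbol\Pi^m=\mathbf I$, iterating gives
$$
H(\mathbf F\boldsymbol\Pi\mathbf U)\approx H(\mathbf F\mathbf U). \tag{10}
$$

*Step 2: the blocks are nearly independent.* The constraint on $\mathbf V_6$ gives
$$
2m\ge H(\eta_2,\dots,\eta_m)+H(\eta_1+\eta_1'\mid\mathbf U)\approx H(\eta_2,\dots,\eta_m)+H(\eta_1).
$$
By (8), $\eta_1$ has information $\approx0$ about the other blocks, and by (10) the same holds for every block. Write $\eta=\eta_1$. For any fixed integer matrices $\mathbf F_j$ we obtain
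$$
H(\mathbf F_1\eta_1,\dots,\mathbf F_m\eta_m)\approx\sum_jH(\mathbf F_j\eta). \tag{11}
$$

*Step 3: one block meets the bundle conditions.* By (8) and (11), $H(\eta)\approx2$ and $\sum_jH(\mathbf M_j\eta)\approx2m$. Thus $H(\eta|\mathbf M_j\eta)\approx0$ for every $j$, and any two members of a bundle have joint entropy $\approx2$. In particular, the entropies in a bundle of size $g$ sum to $\gtrsim g$.

On the other hand, $H(\mathbf V_7)\gtrsim2H(\mathbf L\mathbf U)$, so (11) gives $\sum_jH(\mathbf L_j\eta)\lesssim m$. All the preceding lower bounds are therefore tight. Hence $I(\mathbf L_j\eta;\mathbf L_{j'}\eta)\approx0$ within each bundle.

*Step 4: conditioning.* Let $Z=\eta+\eta_1'$. By (8) and Step 1, $I(\eta;\eta_1')\approx0$ and $H(Z)\approx H(\eta)\approx H(\eta_1')$. So $I(\eta;Z)\approx0$. Lemma 2(e) and the triangle inequality give $\mathbb E_z\operatorname{dist}(\eta|z,\eta|z)\approx0$.

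Conditioning on $Z$ does not increase $H(\eta|\mathbf M_j\eta)$, and it increases $I(\mathbf L_j\eta;\mathbf L_{j'}\eta)$ by at most $I(\eta;Z)$. Thus
$$
\mathbb E_z\,\delta(\eta|z)\approx0,\qquad\mathbb E_zH(\eta|z)\approx2 .
$$
This contradicts Lemma 4.

(ii) A solvable group is amenable. So there are finite sets $\Phi\subset\mathcal G$, of sizes $N\to\infty$, with $|\Phi a\setminus\Phi|=o(N)$ for all $a\in\mathcal S$. Extend right multiplication by $a$ to a permutation of $\Phi$, and let $\mathbf G_a$ be its permutation matrix, with $\mathbf G_e=\mathbf I$. Then
$$
\operatorname{rank}(\mathbf G_{b_i}\mathbf G_{a_i}-\mathbf G_{c_i})=o(N).
$$
Since $w$ has infinite order, for each fixed $n$ only $o(N)$ points lie on cycles of $\mathbf G_w$ of length at most $n$. Hence $\mathbf G_w$ has $o(N)$ cycles, and $\operatorname{rank}(\mathbf G_w-\mathbf I)=N-o(N)$.

Over $N$ channel uses each coordinate of $\eta$ is a vector in $\mathbb R^N$. Let $x,y\in\mathbb R^N$ be free, and set
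$$
p_i=\mathbf G_{a_i}x,\qquad q_i=\mathbf G_{b_i}p_i,\qquad u_a=\mathbf G_ay .
$$
Each $\mathbf M_j\eta$ then has rank between $2N-o(N)$ and $2N$. Each $\mathbf L_j\eta$ has rank at most $N+o(N)$. For example, $(x,q_i)+\Gamma_{c_i}$ differs from $(x+y,\mathbf G_{c_i}(x+y))$ by a map of rank $o(N)$.

Fill each of the $2m$ blocks of $\mathbf U$ and $\mathbf U'$ in this way, with its own pair $(x,y)$, and set $\mathbf E=0$. A sum of two such blocks has the same form, so $\mathbf V_2,\dots,\mathbf V_6$ have rank $2mN$. The bounds for $\mathbf V_1$ and $\mathbf V_7$ follow by summing over the blocks. ∎

## V. Connecting to the Mutual Information

We now return to the noisy channel (1). Below, $C$ denotes constants that do not depend on $P$ or on the blocklength.

We use one elementary fact. An integer vector of length $n$ with bounded mean square per entry has entropy at most $Cn$. In particular, if a scalar $V$ takes finitely many values spaced at least $c$ apart and $N_0$ is standard Gaussian, then
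$$
H(V)-C\le I(V;V+N_0)\le H(V). \tag{12}
$$
Indeed, $V$ is determined by $V+N_0$ and the integer $\lfloor V/c\rfloor-\lfloor(V+N_0)/c\rfloor$. The same holds for integer vectors of fixed dimension.

**Lemma 5.** Let the $\mathbf H_k$ be real, and fix $N$. For each $P$, let $\mathbf X_P$ be an input over $N$ channel uses with $\mathbb E\|\mathbf X_P\|^2=O(P)$. Suppose that
$$
I(\mathbf X_P;\mathbf H_k\mathbf X_P+\mathbf N_k)=(e_k+o(1))\tfrac N2\log P,\qquad k=1,\dots,K.
$$
Then $\big(\min_k(r_k-e_k),\,e_1\big)\in\mathcal D(\mathbf H)$.

*Proof.* Send $\mathbf X=\mathbf X_0+\mathbf X_P$, where $\mathbf X_0$ is independent white Gaussian with variance $P$. Superposition coding [23] achieves all rates with $NR_0<\min_kI(\mathbf X_0;\mathbf Y_k)$ and $NR_1<I(\mathbf X;\mathbf Y_1|\mathbf X_0)$. Moreover,
$$
I(\mathbf X_0;\mathbf Y_k)\ge I(\mathbf X_0;\mathbf H_k\mathbf X_0+\mathbf N_k)-I(\mathbf X_P;\mathbf H_k\mathbf X_P+\mathbf N_k).
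$$
The first term on the right is $\frac N2r_k\log P+O(1)$. A constant factor in the power does not affect the DoF. ∎

**Theorem 2.** If the $\mathbf H_k$ are rational and satisfy (2), then $\sigma(\mathbf H)=s(\mathbf H)$.

*Proof.* Scaling all the matrices by a common integer changes neither side, so we may take them to be integer.

For the converse, let $\bar{\mathbf X}^n$ be the entrywise integer part of the codeword, and let $\mathbf V_k^n=\mathbf H_k\bar{\mathbf X}^n$. The entries of $\mathbf Y^n_k-\mathbf V^n_k$ have bounded mean square. With $h$ denoting differential entropy,
$$
I(W_1;\mathbf Y_k^n|W_0)\le H(\mathbf V_k^n|W_0)+h(\mathbf Y_k^n-\mathbf V_k^n)-h(\mathbf N_k^n)\le H(\mathbf V_k^n|W_0)+Cn,
$$
$$
H(\mathbf V_k^n|W_0)\le I(W_1;\mathbf Y_k^n|W_0)+H(\mathbf V_k^n-\lfloor\mathbf Y_k^n\rfloor)\le I(W_1;\mathbf Y_k^n|W_0)+Cn.
$$
For $P\ge1$ and $k\ge2$ we also have $I(W_0,W_1;\mathbf Y_k^n)\le\frac{nr}2\log P+Cn$. Fano's inequality now gives, up to $o(n)$,
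$$
nR_1\le H(\mathbf V_1^n|W_0)+Cn,\qquad H(\mathbf V_k^n|W_0)\le n\big(\tfrac r2\log P-R_0\big)+Cn.
$$
By Lemma 1, $R_1\le s(\mathbf H)\big(\frac r2\log P-R_0\big)+C$ whenever $s(\mathbf H)$ is finite. Hence $\sigma\le s$.

For achievability, fix a finitely supported integer vector $\mathbf X$ and a large integer $Q$. Let $\mathbf X_P=\sum_{j<n}Q^j\mathbf X_j$, where the $\mathbf X_j$ are independent copies of $\mathbf X$ and $n=\lfloor\log P/(2\log Q)\rfloor$. Then $H(\mathbf H_k\mathbf X_P)=nH(\mathbf H_k\mathbf X)$.

By (12), Lemma 5 applies with $e_k=H(\mathbf H_k\mathbf X)/\log Q$. For large $Q$ we have $r_1-e_1\ge r$, so $(r-\max_{k\ge2}e_k,\,e_1)\in\mathcal D(\mathbf H)$. Optimizing over $\mathbf X$ gives $\sigma\ge s$. ∎

## VI. Application: MIMO Gaussian BC with a Common Message

We begin with the second question of the Introduction.

**Theorem 3.** No algorithm decides, given seven matrices with entries in $\{0,\pm1\}$ and two integers $d_0,d_1$, whether $(d_0,d_1)\in\mathcal D(\mathbf H)$. No algorithm decides whether $\sigma(\mathbf H)=2$.

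*Proof.* Use the matrices (6) and the point $(d_0,d_1)=(3\ell,4m)$, for which $d_1/(r-d_0)=2$.

If $w=e$, Theorems 1 and 2 give $\sigma(\mathbf H)<2$, so the point is not achievable.

If $w\ne e$, feed $\mathbf g\sim\mathcal N(0,P\mathbf I)$ into the linear map of Theorem 1(ii). Lemma 5 applies with $4m-\epsilon\le e_1\le4m$ and $e_k\le2m+\epsilon$ for $k\ge2$. Thus $(3\ell-\epsilon,4m-\epsilon)\in\mathcal D(\mathbf H)$ for all small $\epsilon$. So the point is achievable and $\sigma(\mathbf H)=2$.

Either algorithm would therefore solve the word problem of $\mathcal G$, contrary to Lemma 3. ∎

We turn to the first question. For a slope $\alpha$, let $\pi_\alpha(A,B)=A+\alpha B$, with $\pi_\infty(A,B)=B$. Fix a set $\mathcal R=\{\alpha_2,\dots,\alpha_K\}\subset\mathbb Q\cup\{\infty\}$ of $K-1\ge3$ slopes, and a real $t\notin\mathcal R$. For rational $t$, the *sum-difference exponent* $\mathrm{SD}(\mathcal R;t)$ is the least $s$ such that
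$$
H(\pi_t(A,B))\le s\max_{\alpha\in\mathcal R}H(\pi_\alpha(A,B))
$$
for all finitely supported integer pairs $(A,B)$.

Let $\mathbf H^t$ be the channel with scalar inputs $(A,B,E_2,\dots,E_K)$ and noiseless outputs
$$
\mathbf V_1=\big(\pi_t(A,B),\ (E_j)_j\big),\qquad\mathbf V_k=\big(\pi_{\alpha_k}(A,B),\ (E_j)_{j\ne k}\big),\quad k\ge2.
$$
It satisfies (2), with $r_1=K$ and $r=K-1$.

**Theorem 4.** If $t$ is rational, then $\sigma(\mathbf H^t)=\mathrm{SD}(\mathcal R;t)$. If $t$ is a quadratic irrational, then $(K-\frac32,1)\in\mathcal D(\mathbf H^t)$.

*Proof.* Let $t$ be rational. By Theorem 2, it suffices to compute $s(\mathbf H^t)$. Setting $\mathbf E=(E_j)_j=0$ shows that $s(\mathbf H^t)\ge\mathrm{SD}(\mathcal R;t)$.

For the reverse inequality, consider the cone $\mathcal E$ of the maps $(\pi_t,\pi_{\alpha_2},\dots,\pi_{\alpha_K})$. By Lemma 1, it contains the vector of their conditional entropies given $\mathbf E$. For each $j\ge2$, it also contains the vector with $0$ in position $j$ and $1$ elsewhere, as we see by taking $(A,B)$ in the kernel of $\pi_{\alpha_j}$.

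Add these vectors to the first one with weights $\epsilon_j=H(E_j|E_2,\dots,E_{j-1})$. The first coordinate of the sum is $H(\mathbf V_1)$. Coordinate $k\ge2$ is
$$
H(\pi_{\alpha_k}(A,B)\mid\mathbf E)+\sum_{j\ne k}\epsilon_j\le H(\mathbf V_k).
$$
The sum lies in $\mathcal E$, so $H(\mathbf V_1)\le\mathrm{SD}(\mathcal R;t)\max_{k\ge2}H(\mathbf V_k)$.

Now let $t$ be a quadratic irrational. Put $Q=\lfloor P^{1/4}\rfloor$, let $A,B$ be independent and uniform on $\{1,\dots,Q\}$, and take $\mathbf X_P=(QA,QB,0,\dots,0)$. By Liouville's inequality, the $Q^2$ values of $Q(A+tB)$ are spaced at least a constant apart. Each $\pi_{\alpha_k}(A,B)$ has entropy $\log Q+O(1)$. By (12), Lemma 5 applies with $e_1=1$ and $e_k=\frac12$ for $k\ge2$. ∎

*Remark 1.* For $\mathcal R=\{0,1,\infty\}$ and $t=-1$, the channel has five transmit antennas and four receivers. Its slope satisfies $1.77<\sigma\le11/6$ by [24], [25], and to our knowledge the exact value is unknown. The arithmetic Kakeya conjecture states that $\inf_{\mathcal R}\mathrm{SD}(\mathcal R;-1)=1$ [26]. By Theorem 4, it is equivalent to a statement about the DoF of these BCs.

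Call a family of regions *closed-form* if, for fixed numbers of antennas, the set of its points $(\mathbf H,P,R_0,R_1)$ is first-order definable from real constants, $+$, $\times$, $<$ and $\exp$. This covers every expression built from finitely many covariance matrices, time-sharing fractions and log-determinants by unions, intersections, optimizations, closures and convex hulls. In particular, it covers the usual Gaussian superposition, rate-splitting and dirty-paper regions over any fixed number of channel uses.

**Corollary 2.** For $K\ge4$, no closed-form family of regions is within Hausdorff distance $o(\log P)$ of $\mathcal C(\mathbf H,P)$ for every $\mathbf H$.

*Proof.* Duplicating receivers reduces the claim to $K=4$. Take $\mathcal R=\{0,1,\infty\}$, and let
$$
\mathcal T=\{t:(5/2,1)\in\mathcal D(\mathbf H^t)\}.
$$
By Theorem 4, $\mathcal T$ contains every quadratic irrational. Tao [27] proved that $\mathrm{SD}(\{0,1,\infty\};t)<2$ for every rational $t\notin\{0,1\}$, so $\mathcal T$ contains none of these rationals. Thus both $\mathcal T$ and its complement are dense.

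If a closed-form approximation existed, it could replace $\mathcal C$ in the definition of $\mathcal D$, and $\mathcal T$ would be definable. By Wilkie's theorem [28], every definable subset of $\mathbb R$ is a finite union of points and intervals. This is a contradiction. ∎

*Remark 2.* An MMSE crossing argument, like channel enhancement, ends by bounding each mutual information by a Gaussian log-determinant. Corollary 2 shows that, with a common message and four receivers, no bound of this kind is tight for all channel matrices, even in DoF. Some restriction on the channel, such as the parallel degraded structure of [5], is therefore necessary.
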